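# Deciding when local zone graphs have finite abstractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the local-time semantics of a network of timed automata, actions of different processes commute, as partial-order reduction requires. But the local zone graph can be infinite, and for some networks no finite abstraction preserves its paths. Finite abstractions are known under the sufficient condition of *bounded spread*.

We determine exactly which networks have a finite path-preserving abstraction. There is only one obstruction, a pair of independent loops that we call a *race*, and detecting it is PSPACE-complete. One abstraction works for all networks without a race. It has singly exponentially many values, is computed from a zone in polynomial time, and can be combined with any source-set reduction. We also characterise bounded spread by a counting condition, prove that it is PSPACE-complete, and compute the least spread in polynomial space.

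## 1 Introduction

Reachability in a network of timed automata [4] is usually checked by exploring a zone graph. This graph grows quickly with the number of processes, and partial-order reduction does not apply to it directly, because global time orders even unrelated actions. Bengtsson et al. [5] removed this dependency by giving each process its own time. In the resulting *local zone graph*, actions of disjoint sets of processes commute.

The difficulty is termination. Govind, Herbreteau, Srivathsan and Walukiewicz [10] found an error in the abstraction proposed by Minea [15]. They obtained a finite graph by comparing only synchronized valuations. That method preserves reachability but need not preserve individual paths, so a reduction may keep exactly the path that subsumption cuts. They left abstractions of local zones, and partial-order methods on top of them, as future work.

The same authors later showed that, under mild assumptions, no finite abstraction suitable for partial-order methods works for all networks [11]. They also gave one for networks of *bounded spread*, in which local times never need to be far apart. The survey [6, §8.2] lists as a challenge the detection of classes of networks for which finite abstractions and partial-order reduction can be combined.

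Two examples show what is at stake. Both have two processes, with clocks $x$ and $y$, that share only the action $c$.

| | First process | Second process |
|---|---|---|
| $\mathcal N_1$ | loop $a$ ($x=1$, reset $x$); exit by $c$ ($x=0$) | loop $b$ ($y=1$, reset $y$); exit by $c$ ($y=0$) |
| $\mathcal N_2$ | loop $a$ ($x=1$, reset $x$); loop $c$ | cycle of $b$ (reset $y$), $d$ ($y\le1$), $c$ |

In $\mathcal N_1$ the sequence $a^nb^rc$ is possible exactly when $n=r$, so no finite graph has the same paths as the local zone graph. In $\mathcal N_2$ the sequences $ba^nd$ force the local times arbitrarily far apart. Yet every untimed path of $\mathcal N_2$ is possible: execute $c$ at the time of the last $a$, and $b,d$ at the time of the last $c$. Bounded spread is therefore not the true boundary. We find the boundary and show that it is decidable.

**Summary of results in the paper:**

- A network has a finite path-preserving abstraction if and only if it has no *race*, a pattern like the one in $\mathcal N_1$. This property is PSPACE-complete (Theorem 12 and Proposition 18).
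- If any such abstraction exists, one explicit abstraction works. It has singly exponentially many values and is computed from a zone in polynomial time. It gives a terminating and complete search under every source-set reduction (Lemmas 6 and 7, Corollary 8).
- A network has bounded spread if and only if no process can pass unboundedly many lower-bound guards in succession while an upper-bound guard is pending. The number of such guards determines the spread up to a factor $O(k^2c_{\max})$, for $k$ processes and largest constant $c_{\max}$ (Theorem 15). Bounded spread is PSPACE-complete, and the least spread is computable in polynomial space (Theorem 17 and Proposition 18).
- These results concern sequences of transitions, which are the paths of zone graphs. If only the action labels of nondeterministic processes are observed, the first question becomes undecidable (Proposition 19).

**Related work:** The closest work is [11], from which we take the notion of spread and the use of source sets [1] on local zone graphs. Büchi properties in the local-time semantics are treated in [12]. To our knowledge, neither bounded spread nor the existence of a finite abstraction was known to be decidable. Difference constraints between the events of a trace also underlie the event zones of Lugiez et al. [14]. For time-constrained MSC graphs, Akshay et al. [2] check a related drift condition for a given bound.

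Our first question asks whether the trace closure of a certain regular language is regular. For arbitrary regular languages this is undecidable unless the reflexive closure of the independence relation is transitive [17]. We need no condition on independence. Races are reminiscent of the disconnected iterations in Ochmański's theorem [16]. Our automaton for cycles in constraint graphs adapts the idea of zigzag automata [7].

## 2 Networks of timed automata

We use the model of [10]. A network $\mathcal N$ has $k$ processes with disjoint sets of states and clocks. A transition of a process has an action, a guard, and a set of clocks to reset. A guard is a conjunction of atoms $x<c$, $x\le c$, $x\ge c$, $x>c$, with $c\in\mathbb N$ in binary. An equality counts as two atoms. Let $c_{\max}\ge1$ bound all constants. *Exponential* means at most $2^{\mathrm{poly}(|\mathcal N|)}$.

An action is executed jointly by all processes that have it in their alphabet. A *letter* $a$ is an action together with one transition on that action for each of these processes. We write $\mathrm{dom}(a)$ for this set of processes. Words are sequences of letters. If every process has at most one transition per state and action, a word starting from the initial state is determined by its actions.

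Two words are *equivalent*, written $u\sim w$, if they differ by swaps of adjacent letters with disjoint domains. Any reordering of a word that keeps the order on each process gives an equivalent word.

We fix a set $F=F_1\times\dots\times F_k$ of target states. To speak about all runs, take every state as a target.

### 2.1 Local-time semantics and abstractions

Each process $p$ has a reference clock $t_p$. Each clock $x$ of $p$ has an offset $\tilde x$, the time of its last reset, so the value of $x$ is $t_p-\tilde x$. Let $V$ be the set of reference clocks and offsets, and let $m=|V|$.

A *local run* starts in the initial state with all variables equal to $0$, and alternates delays and letters. A delay increases each $t_p$ by its own nonnegative amount. A letter $a$ can be taken if its source states match, its guards hold, and all $t_p$ with $p\in\mathrm{dom}(a)$ are equal. It sets the offsets of its reset clocks to this common time. A *global run* is one in which all reference clocks stay equal. We write $L$ for the set of words of local runs ending in $F$.

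If $u$ has a local run, it leads in the *local zone graph* to the node $(q,Z)$. Here $q$ is the state reached, and $Z$ is the set of valuations reached by local runs on $u$ that end with a delay. The set $Z$ is represented by a difference bound matrix (DBM), and successors are computed by DBM operations [5, 10]. All nodes considered are reachable. For a node $s$, let $L(s)$ be the set of words leading from $s$ to a node with a state in $F$. If $u$ leads to $s$, then $L(s)=\{w: uw\in L\}$.

**Definition 1.** An *abstraction* is a function on nodes. It is *finite* if it has finitely many values. It is *faithful* if nodes $s,s'$ with the same value satisfy $L(s)=L(s')$.

For example, let $\mathfrak a$ be an abstraction operator based on a simulation that matches letters. Then $(q,Z)\mapsto(q,\mathfrak a(Z))$ is faithful. Our negative results therefore apply to all such operators.

### 2.2 Constraint graphs

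The *events* of $w=a_1\dots a_n$ are $0,1,\dots,n$. Event $j\ge1$ involves the processes in $\mathrm{dom}(a_j)$. It *writes* their reference clocks and the offsets of the clocks it resets. Event $0$ involves all processes and writes all variables. It is counted as part of every prefix. Let $\mathrm{last}_j(z)$ be the last event before $j$ that writes $z$, and let $\mathrm{last}_u(z)$ be the last event of the prefix $u$ that writes $z$.

The graph $G(w)$ has the events as vertices. The following edges *belong to* event $j\ge1$:

- for $p\in\mathrm{dom}(a_j)$, an edge $\mathrm{last}_j(t_p)\to j$ of weight $0$, *carried by* $t_p$;
- for each atom $x\ge c$ or $x>c$ of $a_j$, an edge $\mathrm{last}_j(\tilde x)\to j$ of weight $c$, carried by $\tilde x$;
- for each atom $x\le c$ or $x<c$ of $a_j$, an edge $j\to\mathrm{last}_j(\tilde x)$ of weight $-c$, carried by $\tilde x$.

An edge is *strict* if its atom is. The process of an edge is the owner of its carrier, and both ends of the edge involve this process. Edges of the third kind are *deadlines*. They are the only edges that go backward in the word. Edges of positive weight are *ticks*.

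A *timing* is a map $\tau$ from events to reals with $\tau(0)=0$ such that $\tau(j)-\tau(i)\ge c$ for every edge $i\to j$ of weight $c$, with $>$ for strict edges.

A path is strict if it contains a strict edge. One path is *better* than another if it has larger weight, or if it has the same weight and only the first is strict. A closed walk is *bad* if its weight is positive, or if it is strict and has weight zero.

**Lemma 2.** *Let $w$ be an untimed path from the initial state.*

1. *$w$ has a local run iff $G(w)$ has a timing, iff $G(w)$ has no bad simple cycle. It has a global run iff $G(w)$ has a nondecreasing timing.*
2. *Equivalent words have isomorphic graphs. The language $L$ is closed under $\sim$, and every word of $L$ is equivalent to one with a global run.*
3. *Suppose $w$ leads to $(q,Z)$. Then $z-\tilde x$ is bounded below on $Z$ iff $G(w)$ has a path from $\mathrm{last}_w(\tilde x)$ to $\mathrm{last}_w(z)$. The tightest bound and its strictness are those of a best such path, which can be chosen simple.*

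*Proof.* Timings are exactly the assignments of execution times that come from local runs. The cycle criterion is the usual one for difference constraints. This gives (1).

Each edge is determined by the order of events on one process, so swaps preserve the graph. Sorting the events by a timing, with ties broken by position, keeps the order on each process. This gives (2).

The valuations in $Z$ are obtained from timings $\tau$ by setting $\tilde x=\tau(\mathrm{last}_w(\tilde x))$ and choosing any $t_p\ge\tau(\mathrm{last}_w(t_p))$. So (3) is the usual description of the constraints implied by a feasible system of difference constraints. ∎

### 2.3 Succinct weighted automata

Call a nondeterministic automaton with integer weights on its transitions *succinct* if the following holds. Its states, letters and weights have size polynomial in $|\mathcal N|$, and its transitions, initial states and final states can be recognised in polynomial space. The region automaton $\mathcal R$ of [4], with all weights zero, is succinct. It accepts the words that have a global run ending in $F$.

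A *positive loop* is a factor of an accepting run that starts and ends in the same state and has positive weight.

**Lemma 3.** *Whether a succinct automaton has a positive loop is decidable in polynomial space. If it has none, every accepting run has weight at most the number of states times the largest absolute weight.*

*Proof.* A positive loop decomposes into simple loops, and one of them is positive. We guess this simple loop and the paths to and from it, using counters of polynomial size, and apply Savitch's theorem. If there is no positive loop, deleting loops from an accepting run does not decrease its weight. ∎

We will colour the letters of a word with numbers. A colouring is *monotone* if colours never decrease along any process. An automaton checks this by storing the last colour of each process. Passing to an equivalent word preserves monotonicity. Stably sorting a monotonically coloured word by colour gives an equivalent word.

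## 3 Merging local zones

A prefix can force one process far ahead of another. This matters only if the rest of the run is able to compare the two. We now measure this effect.

A *circulation* in $G(w)$ is a multiset of edges with equal in-degree and out-degree at every event. It is *narrow* if these degrees are at most $m$. If $G(w)$ has a timing, every circulation has weight at most $0$, as one sees by adding the inequalities of its edges.

**Definition 4 (Tension).** Let $uw\in L$ and let $\gamma$ be a narrow circulation in $G(uw)$. Let $\gamma_u$ be the total weight of the edges of $\gamma$ that belong to events of $u$, and let $\gamma_w$ be the weight of its other edges. The *tension* of $\mathcal N$ is the supremum of $\max(\gamma_u,\gamma_w)$ over all such $u,w,\gamma$. It is $0$ if $L$ is empty.

In $\mathcal N_1$, take $u=a^n$ and $w=b^nc$. A cycle goes forward through the $a$'s to $c$ and returns through the deadlines of the second process. It has $\gamma_u=n$, so the tension is infinite.

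The *entries* of a local zone $Z$ are the pairs $(\tilde x,z)$ such that $z-\tilde x$ is bounded below on $Z$. The value and strictness of an entry are those of the tightest bound, and are read off the canonical DBM. For a set $M$ of entries, let $d_Z(M)$ be the sum of their values.

**Definition 5.** For $K\in\mathbb N$, write $Z\equiv_KZ'$ if $Z$ and $Z'$ have the same entries and the same strict entries, and if for every set $M$ of at most $m$ entries the numbers $d_Z(M)$ and $d_{Z'}(M)$ are equal, or both greater than $K$, or both less than $-K$.

We compare sums because one cycle can use several entries. We will never enlarge a zone. We only identify zones that have actually been reached.

**Lemma 6.** *Suppose the tension is at most $K$. If $(q,Z)$ and $(q,Z')$ are nodes with $Z\equiv_KZ'$, then $L(q,Z)=L(q,Z')$.*

*Proof.* Let $u$ and $u'$ lead to the two nodes. Suppose that $uw\in L$ and $u'w\notin L$. The word $u'w$ is an untimed path to $F$, so $G(u'w)$ has a bad simple cycle. This cycle does not lie inside $u'$, because $u'$ has a timing.

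Consider the maximal segments of the cycle inside $u'$. A segment may consist of a single event. Each segment is entered by a deadline, carried by some $\tilde x$, and is left by an edge carried by some $z$. It is therefore a path from $\mathrm{last}_{u'}(\tilde x)$ to $\mathrm{last}_{u'}(z)$. Since the cycle is simple, different segments have different $\tilde x$. The pairs $(\tilde x,z)$ thus form a set $M$ of at most $m$ entries of $Z'$, possibly empty.

The remaining edges of the cycle belong to events of $w$. Let $\beta$ be their total weight. Replacing each segment by a best path gives a bad closed walk of weight $d_{Z'}(M)+\beta$.

The same edges of $w$ are present in $G(uw)$, with $\mathrm{last}_u$ in place of $\mathrm{last}_{u'}$. Join them by simple best paths of $G(u)$ for the entries in $M$. The result is a closed walk $\gamma$ that visits each event at most $m$ times. It is a narrow circulation with $\gamma_u=d_Z(M)$ and $\gamma_w=\beta$. Hence $d_Z(M)\le K$ and $\beta\le K$.

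If $d_Z(M)\ge-K$, then $d_{Z'}(M)=d_Z(M)$. The two closed walks then have the same weight and strictness. So $\gamma$ is bad, which contradicts $uw\in L$.

If $d_Z(M)<-K$, then $d_{Z'}(M)<-K$, and so $d_{Z'}(M)+\beta<0$. This contradicts the badness of the first walk.

The other inclusion follows by symmetry. ∎

To avoid enumerating the sets $M$, we use a theorem of Frank and Tardos [9], as stated in [8]. *Given $d\in\mathbb Q^r$ and an integer $N$, a polynomial-time algorithm finds $\bar d\in\mathbb Z^r$ with $\|\bar d\|_\infty\le2^{4r^3}N^{r(r+2)}$ such that $d\cdot b$ and $\bar d\cdot b$ have the same sign for all $b\in\mathbb Z^r$ with $\|b\|_1\le N-1$.*

List the values of the entries of $Z$ in a fixed order, append $1$, and apply this algorithm with $N=m+K+1$. The *signature* $\mathrm{sig}_K(q,Z)$ consists of $q$, the set of entries, the set of strict entries, and the resulting vector.

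**Lemma 7.** *The signature is computable in polynomial time from $q$, the DBM of $Z$, and $K$ in binary. For each $q$ it takes at most $2^{\mathrm{poly}(m,\log K)}$ values. It is faithful if the tension is at most $K$.*

*Proof.* The first two claims follow from the quoted theorem, since $r\le m^2+1$. For the third, take $b=(\mathbf 1_M,-c)$ with $|M|\le m$ and $|c|\le K$. The signature determines the sign of $d_Z(M)-c$. So equal signatures imply $\equiv_K$, and Lemma 6 applies. ∎

A *source function* assigns to each node $s$ a set $\mathrm{src}(s)$ of letters such that every nonempty word of $L(s)$ is equivalent to a word starting with a letter of $\mathrm{src}(s)$. The *reduced search* first stores the initial node. From a stored node $s$ it follows only the letters in $\mathrm{src}(s)$. It stores a successor only if its signature is new.

**Corollary 8.** *For every source function, the reduced search stores at most one node per signature. If the tension is at most $K$, it stores a node with a state in $F$ iff $F$ is reachable.*

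*Proof.* Stored nodes are nodes of the local zone graph, which gives soundness. For completeness, suppose that $s$ is stored and that $L(s)$ contains a word of length $n>0$. By Lemma 2, $L(s)$ contains a word $aw$ of length $n$ with $a\in\mathrm{src}(s)$. Some stored node $s'$ has the same signature as the $a$-successor of $s$. By Lemma 7, $w\in L(s')$. We conclude by induction on $n$. ∎

## 4 Which local zone graphs can be made finite?

We now show that infinite tension rules out every finite faithful abstraction, and that it always comes from the pattern seen in $\mathcal N_1$.

**Definition 9 (Race).** A *race* consists of words $u,\lambda,\mu,v$ and a constant $C$ such that no process occurs in both $\lambda$ and $\mu$, and

- $u\lambda^n\mu^nv\in L$ for all $n$;
- $u\lambda^n\mu^rv\notin L$ whenever $n>C(r+1)$.

The proof uses an automaton $\Phi$ that guesses a circulation while reading a word. Its states are the vectors $\varphi\in\{-m,\dots,m\}^V$. The intended value of $\varphi(z)$ is the number of chosen edges carried by $z$ that leave the prefix read so far, minus the number that enter it. The initial states are those with $\sum_z\varphi(z)=0$. The only final state is $0$.

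On a letter $a$, the automaton chooses a multiplicity in $\{0,\dots,m\}$ for each edge belonging to the new event. The weight of the transition is the total weight of the chosen edges. Let $\delta(z)$ be the number of chosen forward edges carried by $z$, minus the number of chosen deadlines carried by $z$. Let $W$ be the set of variables written by $a$. The automaton may move from $\varphi$ to $\varphi'$ if
$$
\varphi'(z)=\varphi(z)-\delta(z)\ \ (z\notin W),\qquad
\varphi(z)=\delta(z)\ \ (z\in W),\qquad
\sum_{z\in W}\varphi'(z)=\sum_{z\in V}\delta(z).
$$

**Lemma 10.** *The edges chosen in an accepting run of $\Phi$ on $w$ form a circulation in $G(w)$, and every narrow circulation arises in this way. A transition on $a$ inspects and changes only coordinates of processes in $\mathrm{dom}(a)$.*

*Proof.* Consider an accepting run and an event $i$ that writes $z$. By the first two conditions and the final condition, the value given to $\varphi(z)$ at $i$ is the sum of the later values $\delta(z)$, up to and including the next event that writes $z$, or up to the end of the word. This is the net outflow from $i$ along chosen edges that are carried by $z$ and belong to later events. The third condition is therefore the balance condition at $i$. The initial condition is the balance condition at event $0$.

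Conversely, given a narrow circulation, give $\varphi$ its intended value. All edges counted by $\varphi(z)$ meet one event, namely the last one to write $z$. So $|\varphi(z)|\le m$. The last claim is immediate from the definition. ∎

The next lemma uses the two semantics for different purposes. In the order of time, a finite automaton can check that a word is feasible. In the local-time semantics, a loop of that automaton can be taken apart.

**Lemma 11.** *There is an exponential number $K_0$, computable in polynomial time from $\mathcal N$, such that $\mathcal N$ has a race or has tension at most $K_0$. A polynomial-space algorithm returns one of these two alternatives that holds.*

*Proof.* For $\kappa\in\{1,2\}$, let $\mathcal T_\kappa$ read words coloured with $1$ and $2$. It runs $\mathcal R$ and $\Phi$ in parallel and checks that the colouring is monotone. A transition has its $\Phi$-weight if the letter has colour $\kappa$, and weight $0$ otherwise. Both automata are succinct. Let $K_0$ be an exponential upper bound on the number of states times the largest absolute weight. By Lemma 3, we can test in polynomial space whether either automaton has a positive loop.

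*Suppose that neither has one.* Take $uw\in L$ and a narrow circulation $\gamma$ in $G(uw)$. Colour $u$ with $1$ and $w$ with $2$, and reorder the word so that it has a global run. The colouring stays monotone, and $\gamma$ transfers to the new word by Lemma 2. Thus $\mathcal T_1$ has an accepting run of weight $\gamma_u$, and $\mathcal T_2$ has one of weight $\gamma_w$. By Lemma 3, both weights are at most $K_0$.

*Suppose that $\mathcal T_\kappa$ has a positive loop.* Let the accepting run read $u\rho v$, with $\rho$ read by the loop. The stored colour of a process never decreases, so it is constant along the loop. Let $\lambda$ be the subword of $\rho$ of colour $\kappa$, and let $\mu$ be the subword of the other colour. No process occurs in both. Since $\mathcal R$ accepts $u\rho^nv$ and $\rho^n\sim\lambda^n\mu^n$, we have $u\lambda^n\mu^nv\in L$ for all $n$.

Now consider only the component $\Phi$, with its own weights. It loops on some state $\varphi$ while reading $\rho$. The transitions on $\lambda$ and on $\mu$ act on disjoint sets of coordinates. So each of these words, taken alone, labels a loop on $\varphi$. The loop on $\lambda$ has some weight $\ell\ge1$. Let $\ell'$ be the weight of the loop on $\mu$, and let $h$ be the total weight on $u$ and $v$.

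By Lemma 10, for all $n$ and $r$, the graph $G(u\lambda^n\mu^rv)$ has a circulation of weight
$$h+n\ell+r\ell'.$$
Put $C=\max(|h|,|\ell'|)$. If $n>C(r+1)$, this weight is positive, so the word has no timing. We have found a race. ∎

**Theorem 12.** *The following are equivalent for every network, and can be decided in polynomial space.*

1. *There is a finite faithful abstraction.*
2. *The language $L$ is regular.*
3. *Every infinite sequence of nodes $s_1,s_2,\dots$ has $i<j$ with $L(s_j)\subseteq L(s_i)$.*
4. *There is no race.*
5. *The tension is finite.*
6. *The abstraction $\mathrm{sig}_{K_0}$, which has exponentially many values, is faithful.*

*Proof.* The nonempty residuals of $L$ are among the languages $L(s)$, and each $L(s)$ is a residual. So (1) implies (2) by the Myhill–Nerode theorem, and (2) implies (3) by the pigeonhole principle.

To show that (3) implies (4), take a race. We have $u\mu^r\lambda^rv\in L$, so $u\mu^r$ leads to a node $s_r$ with $\lambda^rv\in L(s_r)$. Also $\lambda^nv\notin L(s_r)$ for $n>C(r+1)$. Choose $r_1<r_2<\cdots$ with $r_{i+1}>C(r_i+1)$. For $i<j$, the word $\lambda^{r_j}v$ lies in $L(s_{r_j})\setminus L(s_{r_i})$. Hence (3) fails.

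By Lemma 11, (4) implies that the tension is at most $K_0$. This gives (5), and also (6) by Lemma 7. Each of (5) and (6) implies (1), again by Lemma 7.

In particular, the two alternatives of Lemma 11 exclude each other. Its algorithm therefore decides all six conditions. ∎

Condition (3) shows that replacing equality of abstractions by subsumption does not enlarge the class on which termination is guaranteed for every sequence of nodes. A race yields infinitely many nodes along one path, none of which can be subsumed by an earlier one of them without losing a continuation.

## 5 Which networks have bounded spread?

A local run has *spread $D$* if, in each of its configurations, any two reference clocks differ by at most $D$. The network is *$D$-spread* if every word of $L$ has such a run. It has *bounded spread* if it is $D$-spread for some $D\in\mathbb N$. When every state is a target, this is the notion of [11]: every run can be given spread $D$ by changing only its delays.

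**Lemma 13.** *A word of $L$ has a run of spread $D$ iff it has a timing with $\tau(i)\le\tau(j)+D$ for all $i<j$.*

*Proof.* In a run of spread $D$, all reference clocks are at least $\tau(i)-D$ from event $i$ onwards. This gives the inequality.

Conversely, let $T_i=\max_{l\le i}\tau(l)$. At event $i$, set $t_p$ to the larger of $T_i-D$ and the time of the last event of $p$ among $0,\dots,i$. These values are nondecreasing in $i$ and lie in $[T_i-D,T_i]$. They equal $\tau(i)$ for the processes involved in $i$. So they define a run of spread $D$. ∎

Ticks $i_1\to j_1,\dots,i_r\to j_r$ of one process are *successive* if $j_l\le i_{l+1}$ for all $l<r$. They lie *under* a deadline $j\to i$ if $i<i_1$ and $j_r<j$. The deadline may be that of any process.

**Definition 14 (Load).** The *load* $B$ of $\mathcal N$ is the supremum, over all $w\in L$, of the number of successive ticks under a deadline in $G(w)$. It is $0$ if no such ticks occur.

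In $\mathcal N_2$, the word $ba^nd$ has $n-1$ successive ticks under the deadline of $d$, so the load is infinite. The next theorem says that nothing else causes unbounded spread. In particular, small discrepancies cannot add up along a run.

**Theorem 15.** *A network has bounded spread iff its load $B$ is finite. In that case the least $D$ for which it is $D$-spread satisfies*
$$\frac{B-c_{\max}}2\ \le\ D\ \le\ 2(k+1)(kB+1)\,c_{\max}+1 .$$

*Proof.* Suppose the network is $D$-spread. Take $r$ successive ticks under a deadline $j\to i$, and a timing as in Lemma 13. Then
$$r\le\tau(j_r)-\tau(i_1)\le(\tau(j)+D)-(\tau(i)-D)\le c_{\max}+2D.$$
So $B$ is finite and the lower bound holds.

For the converse, let $B$ be finite, put $H=2(k+1)(kB+1)c_{\max}$, and fix $w\in L$. Make all edges of $G(w)$ non-strict. For all $i<j$, add an edge $i\to j$ of weight $-D$, called a *jump*. Let $D^*$ be the least real $D\ge0$ for which this graph has no positive cycle, and let $\tau$ be a timing of the graph for $D=D^*$.

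It suffices to show that $D^*\le H$. Indeed, let $\tau_0$ be a timing of $G(w)$. For small $\varepsilon>0$, the map $(1-\varepsilon)\tau+\varepsilon\tau_0$ is then a timing of $G(w)$ that satisfies Lemma 13 with $D=H+1$. So assume $D^*>H$.

*A tight cycle.* There are finitely many simple cycles, and those without jumps are not positive. By minimality of $D^*$, some cycle $\gamma$ containing a jump $e\to f$ has weight $0$. Along each edge of $\gamma$, the time $\tau$ then changes by exactly the weight of the edge. Hence $\tau(e)=\tau(f)+D^*$. Moreover, time increases along $\gamma$ only on ticks, by at most $c_{\max}$ on each.

*A window.* Let $P=\{0,\dots,e\}$, so that $f\notin P$. Let $\sigma_p$ be the time of the last event of process $p$ in $P$. The events of $p$ in $P$ have time at most $\sigma_p$, and its other events have time at least $\sigma_p$.

There are $k$ values $\sigma_p$, and $D^*>H$. So the open interval $(\tau(f),\tau(e))$ contains a closed interval $[\alpha,\beta]$ of length $2(kB+1)c_{\max}$ that avoids all of them. Call this interval the *window*. Call $p$ *behind* if $\sigma_p<\alpha$, and *ahead* if $\sigma_p>\beta$. Within the window, the events of processes that are ahead lie in $P$, and those of processes that are behind lie outside $P$.

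Call a deadline $j\to i$ *pending* if $i\in P$ and $j\notin P$. Consider the two statements

- (I) some process that is behind has a pending deadline;
- (II) some process that is ahead has a pending deadline.

If (I) holds, then each process that is ahead has at most $B$ successive ticks in the window. To see this, note that the deadline $j\to i$ has $\tau(i)<\alpha$. Reorder $w$ into three blocks: the events of $P$ with time less than $\alpha$, the other events of $P$, and the remaining events. This keeps the order on each process, so the new word is in $L$. The event $i$ is in the first block, the ticks are in the second, and $j$ is in the third.

If (II) holds, then each process that is behind has at most $B$ successive ticks in the window. Here $\tau(j)>\beta$. The three blocks are $P$, the events outside $P$ with time at most $\beta$, and the remaining events.

Call a process *limited* if it is ahead and (I) holds, or if it is behind and (II) holds.

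*A free level.* Consider the levels $\theta_l=\alpha+(2l+1)c_{\max}$ for $0\le l\le kB$. A tick $g\to h$ of $\gamma$ *crosses* $\theta_l$ if $\tau(g)<\theta_l\le\tau(h)$. The times of both its ends then lie in $[\theta_l-c_{\max},\theta_l+c_{\max})$. These intervals are disjoint and contained in the window. So ticks of one process that cross different levels are successive, and each limited process crosses at most $B$ levels. There are $kB+1$ levels. Hence some level $\theta$ is crossed by no tick of $\gamma$ of a limited process.

*The contradiction.* We follow $\gamma$ from $f$ to $e$ and distinguish four cases.

- *Neither (I) nor (II) holds.* The cycle enters $P$ by an edge that goes backward in the word. This edge is a pending deadline, which is impossible.
- *Both hold.* The cycle rises from $\tau(f)<\theta$ to $\tau(e)>\theta$, so one of its ticks crosses $\theta$. But every process is limited.
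- *Only (I) holds.* The cycle enters the set $\{h\in P:\tau(h)\ge\theta\}$, which contains $e$ but not $f$. The entering edge is a pending deadline if it starts outside $P$, and otherwise it is a tick crossing $\theta$. Its process has an event in $P$ with time at least $\theta$, so it is ahead. The first possibility gives (II). The second contradicts the choice of $\theta$.
- *Only (II) holds.* The cycle leaves the set $\{g\notin P:\tau(g)<\theta\}$, which contains $f$ but not $e$. The leaving edge is a pending deadline or a tick crossing $\theta$. Its process has an event outside $P$ with time less than $\theta$, so it is behind. The first possibility gives (I). The second contradicts the choice of $\theta$.

Thus $D^*\le H$. ∎

Any bound on the load computed over a superset of $L$, such as the set of untimed paths, can be used in the upper bound. The next lemma shows that a small spread also gives a small constant for the abstraction of Section 3.

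**Lemma 16.** *A $D$-spread network has tension at most $m^2(D+2c_{\max})$.*

*Proof.* Take $uw\in L$, a narrow circulation $\gamma$, and a timing as in Lemma 13. Let $T$ be the largest time in $u$. All events of $w$ have time at least $T-D$.

The circulation has equally many edges from $u$ to $w$ and from $w$ to $u$, say $n$. We have $n\le m^2$, since each edge from $u$ to $w$ starts at one of the events $\mathrm{last}_u(z)$. The edges from $w$ to $u$ are deadlines. So their ends in $u$ have time at least $T-D-c_{\max}$, and their ends in $w$ have time at most $T+c_{\max}$.

Add the inequalities of the edges of $\gamma$ inside $u$. Their total weight is at most the sum of the times at which $\gamma$ leaves $u$, minus the sum of the times at which it enters $u$. Hence $\gamma_u\le n(D+c_{\max})$. The same argument bounds the weight inside $w$ by $n(D+c_{\max})$. The edges between $u$ and $w$ add at most $nc_{\max}$ to $\gamma_w$. ∎

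**Theorem 17.** *Bounded spread is decidable in polynomial space. When the spread is bounded, the least $D$ is at most exponential and is computable in polynomial space.*

*Proof.* We build a succinct automaton that reads words coloured with $1,2,3$. It runs $\mathcal R$ and checks that the colouring is monotone. It also does two more things.

- It guesses a clock $y$. It checks that some letter of colour $3$ has an upper-bound atom on $y$, and that no earlier letter of colour $2$ or $3$ resets $y$.
- It guesses a process and successive ticks of this process with both ends of colour $2$. Each tick has weight $1$. For this it only needs to remember the clock of the tick in progress.

Given an accepting run of weight $r$, sorting by colour gives a word of $L$ with $r$ successive ticks under a deadline. Conversely, given such a word with deadline $j\to i$, colour the events up to $i$ with $1$, those from $j$ onwards with $3$, and the others with $2$. Reordering by time gives an accepting run of weight $r$. So $B$ is finite iff the automaton has no positive loop, and then $B$ is at most exponential. Lemma 3 and Theorem 15 give the decision procedure and the exponential bound.

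Now suppose the spread is bounded. By binary search, it suffices to decide for an exponential $D$ whether some $w\in L$ has no run of spread $D$. We first show that such a word can be chosen of exponential length.

Extend $G(w)$ with a vertex $j'$ for each event $j$. Add edges $j\to j'$ and $j'\to(j+1)'$ of weight $0$, and $j'\to j$ of weight $-D$. By Lemma 13, $w$ has a run of spread $D$ iff the extended graph has a timing; one can take $\tau(j')=\max_{i\le j}\tau(i)$.

Extend $\Phi$ accordingly. One more coordinate stores the multiplicity of $j'\to(j+1)'$, the new edges enter the balance conditions at $j$ and $j'$, and a flag records whether a strict edge has been chosen. Accepting runs still give circulations, and every simple cycle gives an accepting run.

By Lemma 16 and Theorem 12, $L$ is accepted by a deterministic automaton with exponentially many states. In its product with the extended $\Phi$, the words we seek are those with an accepting run of positive weight, or of weight zero with the flag set. If the product has a positive loop, repeating a simple one exponentially many times gives such a run. Otherwise, deleting the loops from such a run gives another such run. In both cases exponential length suffices.

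We can therefore guess $w$ letter by letter while maintaining two DBMs. The first represents the local zone. The second is computed in the same way, but is intersected with the constraints $|t_p-t_{p'}|\le D$ after every delay. Their entries have polynomially many bits. We accept if the state is in $F$, the first zone is nonempty, and the second is empty. ∎

## 6 Lower bounds

**Proposition 18.** *The existence of a finite faithful abstraction and bounded spread are both PSPACE-hard, already for two processes with all states as targets.*

*Proof.* Reachability of a state $q$ in a single timed automaton is PSPACE-hard [4]. Take this automaton as the first process. Add a joint action that is available to it only in $q$, and that is the only initial action of the second process. This action resets two fresh clocks and starts a copy of $\mathcal N_1$.

If $q$ is unreachable, only the first process moves. The network is then $0$-spread, and has a finite faithful abstraction by Lemma 16 and Theorem 12. If $q$ is reachable, the network has a race, so by the same results it has neither property. Since PSPACE is closed under complement, both problems are PSPACE-hard. ∎

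Lemma 6 relies on a word determining its constraint graph. This assumption cannot be dropped.

**Proposition 19.** *It is undecidable whether the sequences of actions of the words in $L$ form a regular language, already for two nondeterministic processes with one clock each.*

*Proof.* Given a finite automaton $\mathcal A$ over $\Gamma$ with integer weights on its transitions, it is undecidable whether every word has an accepting run of weight at most $0$ [13, 3]. Choose $c\ge1$ such that all weights are at least $-c$.

The second process loops on $b$, with guard $y=1$ and a reset of $y$. It enters its target state by a joint action $e$ with guard $y=0$. After $r$ occurrences of $b$, the action $e$ thus happens at time $r$.

The first process resets $x$ on every transition. At time $0$ it performs an action $s$ and chooses one of three modes. It then reads a word $v\in\Gamma^*\#^*$, say of length $n$, and enters its target state by $e$.

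1. Every letter has guard $x=c$, and $e$ has guard $x>0$. This succeeds iff $r>cn$.
2. Every letter has guard $x\le c$, at least one has guard $x<c$, and $e$ has guard $x=0$. This succeeds iff $r<cn$.
3. The process follows an accepting run of $\mathcal A$, using guard $x=c+\ell$ for a transition of weight $\ell$. Each $\#$ has guard $x=c$, and $e$ has no guard. This succeeds iff the $\Gamma$-part of $v$ has an accepting run of weight at most $r-cn$.

So a shuffle of $sv$ and $b^r$, followed by $e$, is rejected exactly when $r=cn$ and the $\Gamma$-part of $v$ has no accepting run of weight at most $0$. If every word has such a run, the language is regular. If $v_0$ has none, then $sv_0\#^jb^re$ is accepted iff $r\ne c(|v_0|+j)$, so the language is not regular. ∎

## 7 Conclusions

The networks whose local zone graphs have a finite faithful abstraction form a decidable class, described by the absence of races. One abstraction of singly exponential size serves the whole class and is compatible with source-set reductions. Networks of bounded spread form a strictly smaller class, which is also decidable and is described by the load. Membership in either class is PSPACE-complete, like reachability itself.

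We have not implemented these constructions. The constant $K_0$ is a worst-case bound, and the Frank–Tardos algorithm serves here to establish polynomial time. A tool would need small bounds on tension or load obtained by static analysis, and preferably a simpler signature.

Two questions remain open here. Our abstraction compares whole zones, and we do not know whether one can decide the existence of a finite abstraction induced by a simulation between valuations. Also, in a network with a race, a particular search order may still terminate under subsumption, because it meets a large zone early. We do not know whether the existence of such an order is decidable.
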